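# A short proof of Min's theorem on Breuil–Kisin cohomology in low ramification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak X$ be a proper smooth formal scheme over the ring of integers of a $p$-adic field with ramification index $e$. Min proved that, for $ie<p-1$, its Breuil–Kisin, $A_{\inf}$ and Hodge–Tate cohomology groups in degree $i$ are isomorphic to scalar extensions of étale cohomology. We deduce this by elementary algebra from the definition of $A_{\inf}$-cohomology, its descent to $W(k)[[u]]$, and the primitive comparison theorem. The proof uses neither the Frobenius on cohomology nor the structure theory of Breuil–Kisin modules.

## 1. Introduction

Let $K$ be a complete discretely valued extension of $\mathbb Q_p$ with perfect residue field $k$ and ramification index $e$. Fix a uniformizer $\pi$ with Eisenstein polynomial $E(u)$, and a complete algebraically closed extension $C$ of $K$. Put
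$$\mathfrak S=W(k)[[u]],\qquad \mathfrak m=(p,u)\subset\mathfrak S,\qquad A=A_{\inf}=W(\mathcal O_C^\flat).$$

Let $\mathfrak X$ be a proper smooth formal scheme over $\mathcal O_K$. Let $\bar{\mathfrak X}$ be its base change to $\mathcal O_C$, and let $X$ be the adic generic fibre of $\bar{\mathfrak X}$. Write
$$M^j=H^j_{\mathfrak S}(\mathfrak X),\qquad T^j=H^j_{\text{ét}}(X,\mathbb Z_p)$$
for Breuil–Kisin and étale cohomology.

**Theorem.** *Let $i\ge0$ satisfy $ie<p-1$. Then:*

1. *$H^i_{\mathfrak S}(\mathfrak X)\cong T^i\otimes_{\mathbb Z_p}\mathfrak S$ and $H^i_{A_{\inf}}(\bar{\mathfrak X})\cong T^i\otimes_{\mathbb Z_p}A_{\inf}$.*
2. *$H^{i+1}_{\mathfrak S}(\mathfrak X)$ embeds in $(T^{i+1}\otimes_{\mathbb Z_p}\mathfrak S)^{\oplus r}$ for some $r$. In particular it has no $u$-torsion and no $E$-torsion.*
3. *$H^i_{\rm HT}(\mathfrak X)\cong T^i\otimes_{\mathbb Z_p}\mathcal O_K$ and $H^i_{\rm HT}(\bar{\mathfrak X})\cong T^i\otimes_{\mathbb Z_p}\mathcal O_C$.*
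4. *$H^i_{\rm crys}(\mathfrak X_k/W(k))\cong T^i\otimes_{\mathbb Z_p}W(k)$ and $H^i_{\rm dR}(\mathfrak X/\mathcal O_K)\cong T^i\otimes_{\mathbb Z_p}\mathcal O_K$.*

Parts (1) and (3) are the main theorem of Min [Min]. Parts (2) and (4) recover his torsion-freeness result and his integral comparison theorem. As in [Min], the isomorphisms are non-canonical isomorphisms of modules.

### Previous proofs

For schemes, the crystalline comparison goes back to Fontaine–Messing [FM] when $e=1$, and to Caruso [Ca] when $(i+1)e<p-1$. I know of two proofs of the full theorem.

*Min's proof* starts from maps between $A_{\inf}$-cohomology and étale cohomology whose composites are $\mu^i$, with $\mu$ as in §2. He constructs them using almost derived categories over a spherical completion of $C$. He then treats four things separately:

- the Hodge–Tate groups, using lengths and torsion ranks of $\mathcal O_C$-modules;
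- the torsion in degree $i+1$;
- the free part in degree $i$, using the structure theorem for Breuil–Kisin–Fargues modules;
- the torsion part in degree $i$, using its subquotients $p^sM_{\rm tor}/p^{s+m}M_{\rm tor}$ and a lemma of Breuil.

*The proof of Li and Liu* [LL2, §3], which builds on [LL1], is the simplest earlier proof known to me. Its key step is also explained in [GL, §3]. Let $M^j_n$ denote prismatic cohomology with coefficients modulo $p^n$. Using the Nygaard filtration and the divided Frobenius, they show that multiplication by $E^{j-1}$ on $\varphi^*M^j_n$ factors through a submodule of $M_n^j$. A comparison of annihilator ideals then shows that no $M_n^j$ has $u$-torsion if $e(j-1)<p-1$. Module theory over $\mathfrak S$ and the étale comparison theorem finish the argument. Their method also handles torsion coefficients and reaches one degree further in (1). Those refinements of Min's theorem are not reproved here.

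### What is new

The contribution of this paper is the proof. Call an $\mathfrak S$-module *constant* if it is a finite direct sum of modules $\mathfrak S/p^n$ with $1\le n\le\infty$, where $\mathfrak S/p^\infty=\mathfrak S$. The argument has three steps.

- The obstruction to a module $M$ being constant is a single element: the class of $\mathrm{id}_M$ in $\operatorname{End}(M)$ modulo the maps that factor through constant modules.
- For $M=M^i$, the definition of $A_{\inf}$-cohomology shows that $\mu^i$ almost kills this class after base change to $A$.
- If $ie<p-1$, no nonzero element of any $\mathfrak S$-module has that property.

Free and torsion parts are thus treated together. We need no Frobenius on cohomology, Nygaard filtration, cohomology modulo $p^n$, structure theory of Breuil–Kisin(–Fargues) modules, or spherical completion. Because it uses so little, the proof applies unchanged to semistable formal schemes (§6).

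The idea of comparing the valuation of $\mu^i$ with that of $\pi$ is Min's. The new step is to apply it to a quotient of the endomorphism module, rather than to subquotients of cohomology. This step adapts the usual argument for descending direct summands along faithfully flat maps (see [LW, Chapter 2]).

## 2. The two inputs

Choose compatible systems of roots
$$\pi^\flat=(\pi,\pi^{1/p},\dots),\qquad \epsilon=(1,\zeta_p,\zeta_{p^2},\dots)$$
in $\mathcal O_C^\flat$, and put $\mu=[\epsilon]-1\in A$. Normalize the valuation $v$ of $C^\flat$ by $v(\pi^\flat)=1/e$. Then $v(\epsilon-1)=p/(p-1)$.

Let $\alpha:\mathfrak S\to A$ be the map that is the Frobenius on $W(k)$ and sends $u$ to $[\pi^\flat]^p$. It is flat [BMS1, Lemma 4.30]. A subscript $A$ denotes scalar extension to $A$, either along $\alpha$ or from $\mathbb Z_p$. Note that
$$A/\mathfrak mA=\mathcal O_C^\flat/(\pi^\flat)^p. \tag{2.1}$$

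Let $\nu:X_{\text{proét}}\to\bar{\mathfrak X}_{\rm Zar}$ be the projection. Let $\mathbb A_{\inf,X}$ be the derived $p$-completion of $W(\widehat{\mathcal O}^+_{X^\flat})$, and put $\mathcal F=R\nu_*\mathbb A_{\inf,X}$. By definition [BMS1, Definition 9.1],
$$R\Gamma_{A_{\inf}}(\bar{\mathfrak X})=R\Gamma(\bar{\mathfrak X},L\eta_\mu\mathcal F).$$
The definition of $L\eta_\mu$ is recalled in §4.

The proof of (1) and (2) uses two foundational theorems. Both hold in every degree and for every $e$.

**(I) Descent to $\mathfrak S$** [BMS2, Theorem 1.2(1)]. *The complex $R\Gamma_{\mathfrak S}(\mathfrak X)$ is perfect, and $R\Gamma_{\mathfrak S}(\mathfrak X)\otimes^L_{\mathfrak S,\alpha}A\simeq R\Gamma_{A_{\inf}}(\bar{\mathfrak X})$. Hence $M^j$ is finitely generated and $M^j_A\cong H^j(\bar{\mathfrak X},L\eta_\mu\mathcal F)$.*

This is stated there for $C=\widehat{\overline K}$. For general $C$, see [BS, Theorems 1.8(5) and 17.2].

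**(II) Primitive comparison** ([Sch, Theorem 1.1 and the proof of Theorem 8.4]; [BMS1, Theorem 5.7]). *Each $T^j$ is a finitely generated $\mathbb Z_p$-module. The natural map*
$$b^j:T^j_A\longrightarrow H^j(X_{\text{proét}},\mathbb A_{\inf,X})=H^j(\bar{\mathfrak X},\mathcal F)$$
*has kernel and cokernel killed by $[\varpi]$, for every $\varpi\in\mathcal O_C^\flat$ with $v(\varpi)>0$.*

## 3. Descent from $A$ to $\mathfrak S$

In this section, fix an element $t\in A$ with $t\notin\mathfrak mA$.

**Lemma 1.** *Let $x$ be an element of an $\mathfrak S$-module $Q$. If $x\otimes t=0$ in $Q_A$, then $x=0$.*

*Proof.* Let $I$ be the annihilator of $x$. By flatness, the injection $\mathfrak S/I\to Q$, $1\mapsto x$, gives an injection $A/IA\to Q_A$. It sends $t$ to $x\otimes t=0$, so $t\in IA$. Hence $I\not\subset\mathfrak m$, that is, $I=\mathfrak S$. ∎

The next lemma is a special case of the Krull–Schmidt theorem. We include a direct proof.

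**Lemma 2.** *Let $M$ be a finitely generated $\mathfrak S$-module. Suppose that $\mathrm{id}_M$ is a finite sum of composites*
$$M\xrightarrow{\ \rho_l\ }\mathfrak S/p^{n_l}\xrightarrow{\ \sigma_l\ }M,\qquad 1\le n_l\le\infty .$$
*Then $M$ is constant.*

*Proof.* We induct on $\dim_kM/\mathfrak mM$, and may assume $M\neq0$. If $\rho_l$ is not surjective, then $\sigma_l\rho_l(M)\subset\mathfrak mM$. By Nakayama's lemma, $M$ is therefore generated by the elements $\sigma_l(1)$ for which $\rho_l$ is surjective.

Among these indices choose $l$ with $n=n_l$ maximal. Then $M$ is an $\mathfrak S/p^n$-module, so the surjection $\rho_l$ splits and $M\cong\mathfrak S/p^n\oplus M'$. The hypothesis passes to the direct summand $M'$, which needs fewer generators. ∎

For $c\in A$, a *$c$-inverse* of an $A$-linear map $f:U\to V$ is an $A$-linear map $g:V\to U$ with $gf=c\cdot\mathrm{id}_U$ and $fg=c\cdot\mathrm{id}_V$.

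**Proposition 3.** *Let $M$ be a finitely generated $\mathfrak S$-module, $T$ a finitely generated $\mathbb Z_p$-module, and $f:M_A\to T_A$ an $A$-linear map. Put $N=T\otimes_{\mathbb Z_p}\mathfrak S$.*

*(a) If $t$ kills $\ker f$, then $M$ embeds in $N^{\oplus r}$ for some $r$.*

*(b) If $f$ has a $t$-inverse $g$, then $M\cong N$.*

*Proof.* For finitely generated $\mathfrak S$-modules, $\operatorname{Hom}$ commutes with the flat base change to $A$. So we can write
$$f=\sum_{j=1}^r f_j\otimes\lambda_j,\qquad f_j\in\operatorname{Hom}_{\mathfrak S}(M,N),\quad\lambda_j\in A.$$

(a) Suppose $f_j(x)=0$ for all $j$. Then $f(x\otimes1)=0$, so $x\otimes t=0$, and $x=0$ by Lemma 1. Thus $(f_1,\dots,f_r):M\to N^{\oplus r}$ is injective.

(b) In the same way, write $g=\sum_l g_l\otimes\kappa_l$ with $g_l\in\operatorname{Hom}_{\mathfrak S}(N,M)$ and $\kappa_l\in A$. Let $J\subset\operatorname{End}_{\mathfrak S}(M)$ be the submodule of finite sums of composites $M\to\mathfrak S/p^n\to M$, with $1\le n\le\infty$. Since $N$ is constant, every $g_lf_j$ lies in $J$. In $\operatorname{End}_{\mathfrak S}(M)_A=\operatorname{End}_A(M_A)$ we have
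$$\mathrm{id}_M\otimes t=gf=\sum_{j,l}g_lf_j\otimes\kappa_l\lambda_j .$$
Lemma 1, applied to the class of $\mathrm{id}_M$ in $Q=\operatorname{End}_{\mathfrak S}(M)/J$, gives $\mathrm{id}_M\in J$. By Lemma 2, $M\cong T'\otimes_{\mathbb Z_p}\mathfrak S$ for some finitely generated $\mathbb Z_p$-module $T'$.

The ring $B=W(C^\flat)$ is a discrete valuation ring with uniformizer $p$, and $t$ is a unit in $B$ because $t\notin pA$. So $f$ induces an isomorphism $T'\otimes_{\mathbb Z_p}B\cong T\otimes_{\mathbb Z_p}B$. Comparing ranks and elementary divisors gives $T'\cong T$. ∎

## 4. Décalage

Part (a) of the next lemma is the argument of [BMS1, Lemma 6.9]. The same computation gives part (b).

**Lemma 4.** *There are $A$-linear maps $a^j:H^j(\bar{\mathfrak X},L\eta_\mu\mathcal F)\to H^j(\bar{\mathfrak X},\mathcal F)$ such that, for every $i\geq0$:*

*(a) $a^i$ has a $\mu^i$-inverse;*

*(b) $\mu^i$ kills $\ker a^{i+1}$.*

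*Proof.* The complex $\mathcal F$ has no cohomology in negative degrees, and $\mathcal H^0(\mathcal F)=\nu_*W(\widehat{\mathcal O}^+_{X^\flat})$. This sheaf is $\mu$-torsion-free, because $\mu$ reduces modulo $p$ to $\epsilon-1$, which is a non-zero-divisor on $\widehat{\mathcal O}^+_{X^\flat}$.

Represent $\mathcal F$ by a complex $F$ of $\mu$-torsion-free sheaves of $A$-modules, for example flat ones. The sheaf $\operatorname{coker}(d^{-1})$ is an extension of $\operatorname{im}(d^0)\subset F^1$ by $\mathcal H^0(\mathcal F)$, so it is also $\mu$-torsion-free. Replacing $F$ by $\tau^{\ge0}F$, we may therefore assume $F^j=0$ for $j<0$.

By definition [BMS1, §6], $L\eta_\mu\mathcal F$ is then represented by the subcomplex $G\subset F$ with
$$G^j=\{x\in\mu^jF^j:\ dx\in\mu^{j+1}F^{j+1}\}.$$
Let $a^j$ be induced by the inclusion. For a local section $x$ of $F^j$, this formula shows that
$$\mu^ix\in G^j\quad\text{if } j<i,\quad\text{or if } j=i \text{ and } dx\in\mu F^{i+1}. \tag{4.1}$$
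Recall also that applying $\tau^{\le i}$ to a complex of sheaves does not change its $i$-th hypercohomology group.

(a) By (4.1), multiplication by $\mu^i$ maps $\tau^{\le i}F$ into $\tau^{\le i}G$. The induced map on $H^i(\bar{\mathfrak X},-)$ is a $\mu^i$-inverse of $a^i$.

(b) Since $G^{i+1}\subset\mu F^{i+1}$, (4.1) shows that $\mu^i$ kills every term of $\tau^{\le i}(F/G)$. So $\mu^i$ kills $H^i(\bar{\mathfrak X},F/G)$, which surjects onto $\ker a^{i+1}$. ∎

## 5. Proof of the theorem

**Choice of $t$.** The hypothesis $ie<p-1$ says that $ip/(p-1)<p/e$. Choose $\varpi\in\mathcal O_C^\flat$ with $v(\varpi)>0$ so small that
$$2v(\varpi)+\frac{ip}{p-1}<\frac pe .$$
Put $\delta=[\varpi]$ and $t=\delta^2\mu^i$. The left side of the inequality is the valuation of $t$ modulo $p$, so $t\notin\mathfrak mA$ by (2.1).

**Parts (1) and (2).** By (I), (II) and Lemma 4, we have maps
$$M^j_A\xrightarrow{\ a^j\ }H^j(\bar{\mathfrak X},\mathcal F)\xleftarrow{\ b^j\ }T^j_A .$$
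Since $\delta$ kills the kernel and cokernel of $b^j$, this map has a $\delta^2$-inverse $c^j$. Explicitly, $c^j(y)=\delta x$ for any $x$ with $b^j(x)=\delta y$. Put
$$f^j=c^ja^j:M^j_A\longrightarrow T^j_A .$$

Let $a'$ be a $\mu^i$-inverse of $a^i$, as in Lemma 4(a). Then $a'b^i$ is a $t$-inverse of $f^i$. Proposition 3(b) gives $M^i\cong T^i\otimes_{\mathbb Z_p}\mathfrak S$, and extending scalars to $A$ completes the proof of (1).

If $f^{i+1}(x)=0$, then $a^{i+1}(\delta^2x)=b^{i+1}f^{i+1}(x)=0$. So $tx=0$ by Lemma 4(b). Proposition 3(a) now gives (2).

**Parts (3) and (4).** Let $R$ be a flat $\mathfrak S$-algebra, and let $s\in R$ be a non-zero-divisor on both $R$ and $R/p$. Then $s$ is a non-zero-divisor on every $R/p^n$, and hence on $T^{i+1}\otimes_{\mathbb Z_p}R$. By (2) and flatness, the last term vanishes in the exact sequence
$$0\to (M^i\otimes_{\mathfrak S}R)/s\to H^i\big(R\Gamma_{\mathfrak S}(\mathfrak X)\otimes^L_{\mathfrak S}R/s\big)\to (M^{i+1}\otimes_{\mathfrak S}R)[s]\to0 .$$
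By (1), we conclude that
$$H^i\big(R\Gamma_{\mathfrak S}(\mathfrak X)\otimes^L_{\mathfrak S}R/s\big)\cong T^i\otimes_{\mathbb Z_p}R/s. \tag{5.1}$$

Parts (3) and (4) are the following four cases of (5.1). Here $\varphi:\mathfrak S\to\mathfrak S$ is the finite flat ring map that is the Frobenius on $W(k)$ and sends $u$ to $u^p$.

| $\mathfrak S\to R$ | $s$ | $R/s$ | $R\Gamma_{\mathfrak S}(\mathfrak X)\otimes^L_{\mathfrak S}R/s$ | Identification |
|---|---|---|---|---|
| $\mathrm{id}$ | $E$ | $\mathcal O_K$ | $R\Gamma_{\rm HT}(\mathfrak X)$ | definition |
| $\alpha$ | $\alpha(E)$ | $\mathcal O_C$ | $R\Gamma_{\rm HT}(\bar{\mathfrak X})$ | (I) and [BMS1, Theorem 9.2] |
| $\varphi$ | $u$ | $W(k)$ | $R\Gamma_{\rm crys}(\mathfrak X_k/W(k))$ | [BMS2, Theorem 1.2(3)] |
| $\varphi$ | $E$ | $\mathcal O_K$ | $R\Gamma_{\rm dR}(\mathfrak X/\mathcal O_K)$ | [BMS2, Theorem 1.2(2)] |

In the second row, $\alpha(E)$ generates the kernel of the Hodge–Tate specialization $\tilde\theta=\theta\circ\varphi^{-1}:A\to\mathcal O_C$, where $\theta$ is Fontaine's map. This proves the theorem. ∎

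## 6. The semistable case

The introduction of [Min] raises the possibility of extending the theorem to semistable reduction. The proof above does so, given Koshikawa's construction of logarithmic Breuil–Kisin cohomology [Ko]. That construction is used only in this section.

**Corollary.** *Let $\mathfrak X$ be a proper semistable formal scheme over $\mathcal O_K$, let $C=\widehat{\overline K}$, and suppose $ie<p-1$. Then (1), (2) and (5.1) hold for the Breuil–Kisin cohomology of [Ko] and the $A_{\inf}$-cohomology of [ČK].*

*Proof.* In [ČK, §2], $A_{\inf}$-cohomology is defined by the formula of §2, with the étale site of $\bar{\mathfrak X}$ in place of the Zariski site. This change does not affect Lemma 4. Statement (I) holds by [Ko, Examples 1.5 and 1.6]. Statement (II) holds because the generic fibre $X$ is still proper and smooth. The proofs of (1), (2) and (5.1) use nothing else about $\mathfrak X$. ∎
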